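\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\hit}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\Extend}{\mathsf{Extend}}
\newcommand{\Resample}{\mathsf{Resample}}

\title{A short proof that two terminal reliability in directed acyclic graphs has an FPRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Feng and Guo that two terminal reliability in directed acyclic graphs has a fully polynomial-time randomized approximation scheme (FPRAS). The algorithm runs the exact dynamic program for the set of reachable vertices, and shrinks its table after every step by stratified resampling.
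\end{abstract}
\maketitle

\section{Introduction}

Suppose that the edges of a directed graph fail independently, edge $e$ with probability $q_e$. The $s-t$ reliability is the probability that some path from $s$ to $t$ survives. Computing it exactly is \#\textbf{P}-hard \cite{Val79}, even in directed acyclic graphs (DAGs) \cite{PB83}. As it can be exponentially small, plain simulation does not give a relative approximation in polynomial time.

Zenklusen and Laumanns \cite{ZL11} asked whether the problem has an FPRAS in DAGs. Feng and Guo \cite{FG24} found one that runs in time $\widetilde O(n^6m^4\max\{m^4,\eps^{-4}\})$ on $n$ vertices and $m\ge n-1$ edges. Independently, Amarilli, van Bremen, and Meel \cite{AvBM24} obtained an FPRAS by a reduction to counting the words accepted by a non-deterministic finite automaton (\#NFA), for which Arenas, Croquevielle, Jayaram, and Riveros \cite{ACJR21} had given an FPRAS.

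In this paper we prove the theorem of Feng and Guo, with a better running time, using nothing beyond the variance of a binomial variable, the triangle inequality in $L^2$, and Chebyshev's inequality.

\begin{theorem}\label{thm:main}
There is a randomized algorithm with the following guarantee. Its input is a DAG $G=(V,E)$ with $n$ vertices and $m$ edges, failure probabilities $(q_e)_{e\in E}\in[0,1]^E$, vertices $s,t\in V$, and $0<\eps\le1$. In worst-case time $\widetilde O(m+n^4\eps^{-2})$, it returns an unbiased estimator $\widetilde R$ of the $s-t$ reliability $R$ such that
\[
  \Pr\big[\,|\widetilde R-R|\le\eps R\,\big]\ge 3/4 .
\]
Here $\widetilde O$ suppresses factors polylogarithmic in $n/\eps$.
\end{theorem}

For $\eps>1$ one runs the algorithm with $\eps=1$. Thus Theorem~\ref{thm:main} implies \cite[Theorem 1]{FG24} for all parameters, including its time bound. As in the earlier bounds, arithmetic operations and random draws have unit cost. Appendix~\ref{app:bits} checks that the bit complexity is polynomial too.

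Two lines of work lead to the simplest earlier proofs that we know of. Both keep an estimate and a pool of samples for each vertex or state, and both have to control the dependence caused by reusing these pools. The first line concerns \#NFA. The algorithms of \cite{ACJR21,FG24} nest a union estimator inside a sampling-to-counting reduction. Meel and de Colnet \cite{MdC25} removed this nesting (see also \cite{MMdC26}). They give every word a canonical run, bound the covariance of two words by where their runs diverge, take a median of means at each state, and couple the algorithm with an auxiliary process.

The second line is due to Feng, Fu, and Guo \cite{FFG26}, who gave an FPRAS for all directed graphs. (Chen and Liu \cite{CL26} later gave another, through common bases of matroids.) The simple version of their algorithm, Algorithm~S, stores snapshots of depth-first searches and chooses the order of the vertices adaptively. Its analysis builds martingales from a last-exit decomposition, bounds their increments, and ends with Chebyshev's inequality, as ours does. Their main algorithm takes time $\widetilde O(nm\eps^{-2})$, so their result is both more general and faster than Theorem~\ref{thm:main}. Our contribution is the simplicity of the proof. We keep a single distribution instead of a pool per vertex, and its resampling has a variance bound that holds for \emph{every} input distribution. Consequently there is no need to decompose paths, to track the ancestry of samples, or to condition on earlier estimates being accurate.

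The ingredients have precedents. Alternating an exact step with a compression step is a known way to design approximation schemes. The closest instance is the domain reduction of Bhattacharyya, Cormode, Fu, and Meel \cite{BCFM26}, who estimate total variation distances by repeated sparsification with Lewis weights; see also Feng, Liu, and Liu \cite{FLL24}. Resampling a weighted population, and bounding the second moment one step at a time, are standard in sequential Monte Carlo \cite{DM04}. Our choice of strata is a form of sensitivity sampling \cite{LS10}, which has been used to sparsify sums of submodular functions \cite{RY22,KK24}. What we add is the observation that the dynamic program for reachability only needs hitting probabilities to be preserved, and that stratifying by the rarest vertex preserves them.

\subsection{Algorithm overview}

Go through the vertices in topological order, and keep track of the distribution of the set of vertices reached from $s$ so far. This computes $R$ exactly, but the support may double at every step. We therefore follow each step by resampling, which brings the support back to polynomial size.

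Drawing independent samples from the whole distribution would lose the rare sets, and these may be the only ones that lead to $t$. Instead, we label each set by its \emph{rarest} vertex, the one least likely to be reached. This splits the support into at most $n$ classes, and we draw $N$ samples from each class.

The analysis follows, for every fixed $B\subseteq V$, the probability that the random set meets $B$. An exact step replaces these numbers by fixed convex combinations of them (Lemma~\ref{lem:extend}). Resampling keeps their means and multiplies their second moments by at most $1+1/N$ (Lemma~\ref{lem:resample}). Hence the output has relative variance at most $(1+1/N)^n-1$, and $N=O(n\eps^{-2})$ suffices.

\section{Preliminaries}

\subsection{Problem definitions}

Let $\mathcal G$ be the random subgraph of $G$ formed by the edges that do not fail, so that $R=\Pr[s\text{ can reach }t\text{ in }\mathcal G]$. Every vertex can reach itself. Fix a topological ordering $v_1,\dots,v_n$ of $V$. For $u,v\in V$, let $q_{uv}$ be the product of $q_e$ over all edges $e$ from $u$ to $v$, which is $1$ if there is no such edge.

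\subsection{More notation}

A \emph{table} is a probability distribution over the non-empty subsets of $V$. It is stored as a list of entries $(A,x)$, where $A$ is a set and $x\ge 0$ is its weight. A set may appear several times, in which case its weights add up. For a table $\mu$ and $B\subseteq V$, the \emph{hitting probability} of $B$ is
\[
  \mu\hit{B}:=\Pr_{A\sim\mu}[A\cap B\ne\emptyset].
\]
We write $\mu\hit{w}$ for $\mu\hit{\{w\}}$. For a real random variable $Z$, let $\norm{Z}:=\sqrt{\Ex Z^2}$.

\section{The algorithm}

\subsection{The framework}

Let $N:=\lceil 10n\eps^{-2}\rceil$. Algorithm~\ref{alg:main} alternates between two operations on tables, which are defined below.

\begin{algorithm}[ht]
\caption{Estimating the $s-t$ reliability of a DAG}\label{alg:main}
$\mu_0\gets$ the table with the single entry $(\{s\},1)$\;
\For{$k$ from $1$ to $n$}{
  $\nu_k\gets\Extend_k(\mu_{k-1})$\;
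  $\mu_k\gets\Resample(\nu_k)$\;
}
\Return $\widetilde R:=\mu_n\hit{t}$\;
\end{algorithm}

\subsection{Extend a table}

The table $\Extend_k(\mu)$ is obtained by replacing every entry $(A,x)$ of $\mu$ with the two entries
\[
  (A,\;xy)\quad\text{and}\quad\big(A\cup\{v_k\},\;x(1-y)\big),
  \qquad\text{where } y=\prod_{u\in A}q_{uv_k}.
\]

\subsection{Resample a table}

The random table $\Resample(\nu)$ is obtained as follows.
\begin{enumerate}
\item Label every set $A$ of $\nu$ by a vertex $w\in A$ that minimizes $\nu\hit{w}$, breaking ties by the topological ordering. Let $\mathcal C_w$ be the class of sets with label $w$, and let $c_w:=\nu(\mathcal C_w)$.
\item For every $w$ with $c_w>0$, draw $N$ sets from $\nu$ conditioned on $\mathcal C_w$, and give each of them weight $c_w/N$. All draws are independent and use fresh randomness.
\end{enumerate}
The new weights sum to $\sum_w c_w=1$, so the result is a table. It has at most $nN$ entries.

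\section{Analysis}

\subsection{Analysis of \textsf{Extend}}

Let $I_k$ be the set of in-neighbours of $v_k$ in $\mathcal G$. The sets $I_1,\dots,I_n$ are independent, because they depend on disjoint sets of edges. For $A,I\subseteq V$, define
\[
  \phi_k(A,I):=\begin{cases}A\cup\{v_k\}&\text{if }A\cap I\neq\emptyset,\\ A&\text{otherwise.}\end{cases}
\]
Since $\Pr[A\cap I_k=\emptyset]=\prod_{u\in A}q_{uv_k}$, the table $\Extend_k(\mu)$ is the distribution of $\phi_k(A,I_k)$, where $A\sim\mu$ is independent of $I_k$.

Let $\pi_0:=\mu_0$ and $\pi_k:=\Extend_k(\pi_{k-1})$ be the tables that would be computed without resampling.

\begin{lemma}\label{lem:exact}
$\pi_n\hit{t}=R$.
\end{lemma}

\begin{proof}
Let $X_k$ consist of $s$ and those of $v_1,\dots,v_k$ that $s$ can reach in $\mathcal G$. A vertex $v_k\ne s$ is reachable if and only if some vertex of $I_k$ is, and $I_k\subseteq\{v_1,\dots,v_{k-1}\}$. Hence $X_k=\phi_k(X_{k-1},I_k)$. This also holds if $v_k=s$, as both sides then equal $X_{k-1}$. So $X_{k-1}$ is determined by $I_1,\dots,I_{k-1}$ and is independent of $I_k$. By induction $X_k\sim\pi_k$, and $\pi_n\hit{t}=\Pr[t\in X_n]=R$.
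\end{proof}

\begin{lemma}\label{lem:extend}
For every $1\le k\le n$ and $B\subseteq V$, there is a distribution $\lambda$ over the subsets of $V$ such that, for all tables $\mu$,
\[
  \Extend_k(\mu)\hit{B}=\sum_{C\subseteq V}\lambda(C)\,\mu\hit{C}.
\]
\end{lemma}

\begin{proof}
Let $B':=B\cup I_k$ if $v_k\in B$, and $B':=B$ otherwise. For every $A$, the set $\phi_k(A,I_k)$ meets $B$ if and only if $A$ meets $B'$. As $A\sim\mu$ is independent of $B'$, we can take $\lambda$ to be the distribution of $B'$.
\end{proof}

\subsection{Analysis of \textsf{Resample}}

\begin{lemma}\label{lem:resample}
Fix any table $\nu$ and any $B\subseteq V$, and let $\mu=\Resample(\nu)$. Then
\[
  \Ex\,\mu\hit{B}=\nu\hit{B}
  \qquad\text{and}\qquad
  \Ex\big[\mu\hit{B}^2\big]\le\Big(1+\frac1N\Big)\nu\hit{B}^2 .
\]
\end{lemma}

\begin{proof}
All sums below are over the vertices $w$ with $c_w>0$. Let $h_w$ be the total weight in $\nu$ of the sets of $\mathcal C_w$ that meet $B$, so that $\sum_w h_w=\nu\hit{B}$. We have $\mu\hit{B}=\sum_w c_wY_w/N$, where $Y_w\sim\mathrm{Bin}(N,h_w/c_w)$ counts the draws from $\mathcal C_w$ that meet $B$. The $Y_w$ are independent, so
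\[
  \Ex\,\mu\hit{B}=\sum_w h_w=\nu\hit{B}
  \qquad\text{and}\qquad
  \Var\big(\mu\hit{B}\big)\le\frac1N\sum_w c_wh_w .
\]
If $h_w>0$, then some $A\in\mathcal C_w$ contains a vertex $b\in B$, and
\[
  c_w\le\nu\hit{w}\le\nu\hit{b}\le\nu\hit{B}.
\]
The three inequalities hold because every set of $\mathcal C_w$ contains $w$, because $w$ is the label of $A$, and because $b\in B$. Therefore $\sum_w c_wh_w\le\nu\hit{B}^2$, and the variance is at most $\nu\hit{B}^2/N$.
\end{proof}

\subsection{Analysis of the main algorithm}

\begin{lemma}\label{lem:induction}
For all $0\le k\le n$ and all $B\subseteq V$,
\[
  \Ex\,\mu_k\hit{B}=\pi_k\hit{B}
  \qquad\text{and}\qquad
  \norm{\mu_k\hit{B}}\le\Big(1+\frac1N\Big)^{k/2}\pi_k\hit{B}.
\]
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ holds as $\mu_0=\pi_0$. For $k\ge1$, take $\lambda$ from Lemma~\ref{lem:extend}. It does not depend on the table, so
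\[
  \nu_k\hit{B}=\sum_C\lambda(C)\,\mu_{k-1}\hit{C}
  \qquad\text{and}\qquad
  \pi_k\hit{B}=\sum_C\lambda(C)\,\pi_{k-1}\hit{C}.
\]
By linearity, the triangle inequality for $\norm{\cdot}$, and the induction hypothesis, $\Ex\,\nu_k\hit{B}=\pi_k\hit{B}$ and
\[
  \norm{\nu_k\hit{B}}\le\sum_C\lambda(C)\norm{\mu_{k-1}\hit{C}}
  \le\Big(1+\frac1N\Big)^{(k-1)/2}\pi_k\hit{B}.
\]
Now apply Lemma~\ref{lem:resample} conditional on $\nu_k$, and take expectations. This gives $\Ex\,\mu_k\hit{B}=\Ex\,\nu_k\hit{B}$ and $\norm{\mu_k\hit{B}}\le(1+1/N)^{1/2}\norm{\nu_k\hit{B}}$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:exact} and Lemma~\ref{lem:induction} with $k=n$ and $B=\{t\}$, we have $\Ex\widetilde R=R$ and
\[
  \Var(\widetilde R)\le\Big(\Big(1+\frac1N\Big)^n-1\Big)R^2
  \le\big(e^{\eps^2/10}-1\big)R^2\le\frac{\eps^2R^2}{5}.
\]
If $R=0$, then $\widetilde R=0$ with probability $1$. Otherwise, Chebyshev's inequality shows that $|\widetilde R-R|>\eps R$ with probability at most $1/5$.

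It remains to bound the running time. The ordering and the numbers $q_{uv}$ take time $O(m+n^2)$ to compute. Every table has at most $2nN$ entries, and we store its sets as $n$-bit vectors. $\Extend_k$ spends time $O(n)$ per entry. So does the first step of $\Resample$, with one pass to compute all $\nu\hit{w}$ and one pass to assign the labels. After computing prefix sums of the weights within each class, each of the at most $nN$ draws is a binary search followed by copying a set. The $n$ rounds thus take time $O\big(n\cdot nN\cdot(n+\log(nN))\big)=\widetilde O(n^4\eps^{-2})$.
\end{proof}

\appendix

\section{Bit complexity}\label{app:bits}

Suppose that every $q_e$ is rational, and let $D_k$ be the product of the denominators of $q_e$ over the edges entering $v_k$. $\Extend_k$ multiplies weights by integer multiples of $1/D_k$, and $\Resample$ adds weights and divides them by $N$. Hence all weights are integer multiples of $1/(N^nD_1\cdots D_n)$ in $[0,1]$. They have $O(L+n\log N)$ bits, where $L$ is the length of the input.

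A draw in $\Resample$ then amounts to choosing a uniform integer from a range whose size has this many bits. With fair coins, this can be done by rejection, each attempt succeeding with probability at least $1/2$. There are at most $n^2N$ draws. Allow $\lceil\log_2(20n^2N)\rceil$ attempts for each, and output $0$ if some draw runs out of attempts. This changes the output with probability at most $1/20$. We obtain a $(1\pm\eps)$-approximation with probability at least $1-1/5-1/20=3/4$, using a number of bit operations polynomial in $L$ and $1/\eps$ in the worst case.

\section{The same proof for \#NFA}\label{app:nfa}

Consider an NFA over $\{0,1\}$ with state set $Q$ and accepting states $F$, whose accepted words of length $\ell$ are to be counted. Add a non-accepting initial state with a loop on both letters, so that the set of current states is never empty. Let tables be over subsets of $Q$, and start from the set of initial states. Let $\Extend$ replace $(A,x)$ with $(\delta(A,0),x/2)$ and $(\delta(A,1),x/2)$, where $\delta(A,a)$ is the set of $a$-successors of $A$. The number of accepted words is then $2^\ell\pi_\ell\hit{F}$.

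The set $\delta(A,a)$ meets $B$ if and only if $A$ meets the set of $a$-predecessors of $B$. So Lemma~\ref{lem:extend} holds, and Lemmas~\ref{lem:resample} and~\ref{lem:induction} need no change. With $\ell$ rounds and $N=\lceil10\ell\eps^{-2}\rceil$, the number $2^\ell\mu_\ell\hit{F}$ is a $(1\pm\eps)$-approximation with probability at least $4/5$. Extending an entry takes time $O(|Q|^2)$, so the total time is $\widetilde O(\ell^2|Q|^3\eps^{-2})$. Up to logarithmic factors, this is the bound of Meel and de Colnet \cite{MdC25}.

\end{document}
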